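# Sharp Bounds on the Bias of Disparity Assessments with Noisy Group Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audits of clinical algorithms often replace unrecorded race and ethnicity with imputed probabilities, which biases estimates of group-specific performance. Wastvedt et al. (2024) bounded this bias under an assumption on the unobserved imputation errors. We remove that assumption and give, in closed form, the exact interval of possible biases. The result holds for every metric in their class, including the predictive values, and for any number of groups. It allows miscalibrated probabilities and uses exact, approximate, or no outside knowledge of each group's total. Their bound follows as a corollary, and the single-group bounds of Kallus, Mao, and Zhou (2022) are a special case. We also derive the sharp bound on the disparity between two groups, which can be much tighter than the difference of two single-group bounds. For calibrated probabilities without totals, we find the smallest gap between the best- and worst-served groups that the data allow. In the same setting, we show that sharply bounding general contrasts of all groups is NP-hard. Finally, we give finite-sample confidence intervals for group performance that remain valid when the required outcome regression is misspecified.

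## 1. Auditing Clinical Algorithms Without Race and Ethnicity Data

An algorithm that guides screening or treatment can serve some groups of patients worse than others (Obermeyer et al., 2019). Detecting this requires group labels, which health systems frequently lack. A common remedy is to weight each patient by a probability of group membership, such as that produced by Bayesian Improved Surname Geocoding (BISG; Elliott et al., 2009). The resulting estimator is statistically biased (Chen et al., 2019). In this paper, we determine exactly how large that bias can be.

### 1.1 Existing bounds on the bias

Wastvedt et al. (2024) express the bias for a broad class of metrics. They bound it using the group's total in the metric's denominator, for example its number of disease cases, which is often available from prevalence studies. Their bound requires an inequality between two unobserved errors. When the probabilities reproduce the group's total, that inequality amounts to assuming that there is no bias.

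Kallus, Mao, and Zhou (2022) take the probabilities to be exactly correct and characterize all disparities consistent with the data, in the tradition of Duncan and Davis (1953). Their results are in closed form for two groups and use numerical optimization for simultaneous comparisons of more groups. Their closed forms do not use outside totals.

Other approaches rely on different information. Bharti, Yi, and Sulam (2023) treat two groups and a sufficiently accurate hard label. Elzayn et al. (2023) assume the signs of two conditional covariances. McCartan et al. (2025) and Kurbucz (2026) obtain point identification from further structural assumptions. Xin, Hooker, and Huang (2026) describe how proxies distort regression-based audits.

### 1.2 Combining imperfect probabilities with group totals

We use the probabilities and the totals together, and we allow both to be imperfect. Totals tie different values of the proxy to one another, so the problem can no longer be solved one stratum at a time. We show that it nonetheless has an explicit solution, in which the totals of the *other* groups play an essential role. The proofs use the classical theory of submodular functions (Edmonds, 1970; Fujishige, 2005), whose relevance to partial identification was shown by Galichon and Henry (2011).

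## 2. Statistical framework

Let $A\in\mathcal A=\{1,\dots,K\}$ be the unobserved group. We observe independent copies of $(Z,Y,\hat Y)$, where $Z$ holds the proxy covariates, $Y$ is a binary outcome, and $\hat Y$ is its prediction. The imputed probabilities $\pi_a=\pi_a(Z)$ sum to one. For a vector $v$ and an index set $S$, we write $v(S)=\sum_{a\in S}v_a$.

**Definition 1** (Wastvedt et al., 2024). Let $h_1,h_2$ be binary functions of $(Y,\hat Y)$. Put $H_1=h_1h_2$ and $H_0=h_1(1-h_2)$, and call these the two *cells*. The performance metric for group $a$ is
$$\nu(a)=\frac{x_{a1}}{m_a},\qquad x_{aj}=E[I(A=a)H_j],\qquad m_a=x_{a1}+x_{a0}.$$

For the false negative rate (FNR), $h_1=Y$ and $h_2=1-\hat Y$. The cells are then the false negatives and the true positives, and the *total* $m_a$ equals $P(A=a,Y=1)$. The false positive rate, both predictive values, the selection rate, and the error rate have the same form.

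The weighted estimator $\hat\nu_W(a)$ replaces $I(A=a)$ by $\pi_a$ in the sample version of $\nu(a)$. By the strong law,
$$\hat\nu_W(a)-\nu(a)\xrightarrow{a.s.}\mathrm{Bias}(a):=\nu_W(a)-\nu(a),\qquad \nu_W(a)=\frac{E[\pi_aH_1]}{E[\pi_ah_1]}.$$
The observed distribution determines $p_j=E[H_j\mid Z]$, $p=p_1+p_0$, and $\mu=E[h_1]$. The next definition describes what else the auditor knows.

**Definition 2.** For each $z$, let $u(\cdot\mid z)$ be a nondecreasing function on subsets of $\mathcal A$, measurable in $z$, with $u(\emptyset\mid z)=0$ and $u(\mathcal A\mid z)=1$. Suppose it is submodular, meaning $u(S\cup T)+u(S\cap T)\le u(S)+u(T)$. Let $0\le m_a^-\le m_a^+\le1$. A law of $(A,Z,Y,\hat Y)$ is *admissible* if it has the observed $(Z,Y,\hat Y)$ margin and
$$P(A\in S\mid Z)\le u(S\mid Z)\quad\text{a.s. for all }S\subseteq\mathcal A,\tag{1}$$
$$m_a^-\le m_a\le m_a^+\quad\text{for all }a\in\mathcal A.\tag{2}$$

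We suppress $Z$ in $u$ from now on. The following choices cover the full range of confidence in the probabilities.

- **Calibration.** Taking $u(S)=\pi(S)$ says that $\pi_a=P(A=a\mid Z)$, which is how Wastvedt et al. define $\pi_a$. A hard label with a known confusion matrix is the case where $Z$ is the label.
- **Bounded odds.** Taking $u(S)=\Gamma\pi(S)/\{1+(\Gamma-1)\pi(S)\}$ with $\Gamma\ge1$ lets the true odds of any set of groups differ from the imputed odds by a factor of at most $\Gamma$. This parallels the sensitivity model in Zhao, Small, and Bhattacharya (2019).
- **Bounded total variation.** Taking $u(S)=\min\{1,\pi(S)+\eta(Z)\}$ for $S\ne\emptyset$ allows an error of at most $\eta(Z)\ge 0$.
- **No assumption.** Taking $u(S)=1$ for $S\neq\emptyset$ makes (1) vacuous.

Likewise, a known total has $m_a^-=m_a^+$, and an unknown total has $m_a^-=0$ and $m_a^+=1$.

We assume that an admissible law exists and that the quantities we discuss are defined. That is, $E[\pi_ah_1]>0$, and $m_a>0$ under every admissible law for each group whose metric is considered. Theorem 3 does not need the last condition.

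## 3. Methods to bound the bias of weighted estimators

Proofs of all results in this section are in the supporting information.

### 3.1 Sharp interval for the bias

Fix a group $a$ and let $W=\mathcal A\setminus\{a\}$. For $j\in\{0,1\}$ and $S\subseteq W$, define
$$G_{aj}(S)=E\big[\min\{\,p,\ \ u(S\cup\{a\}),\ \ u(S)+p_j\,\}\big].\tag{3}$$
This is a ceiling on $x_{aj}+m(S)$, the mass that group $a$ places in cell $j$ plus the mass that the groups in $S$ place in either cell. Combining it with the totals gives an upper bound on $x_{aj}$ and a lower bound on $x_{a,1-j}$:
$$U_j=\min_{S\subseteq W}\{G_{aj}(S)-m^-(S)\},\qquad L_{1-j}=\max_{S\subseteq W}\{\mu-G_{aj}(S)-m^+(W\setminus S)\}.\tag{4}$$
Finally, let
$$M(U,L)=\frac{\min(U,\ s-L)}{s},\qquad\text{where } s=\operatorname{median}(m_a^-,\ U+L,\ m_a^+).$$

**Theorem 1.** *The set of values of $\nu(a)$ over admissible laws is exactly*
$$[\nu^-(a),\ \nu^+(a)]=[\,1-M(U_0,L_1),\ \ M(U_1,L_0)\,].$$
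*Consequently,*
$$\nu_W(a)-M(U_1,L_0)\ \le\ \mathrm{Bias}(a)\ \le\ \nu_W(a)-1+M(U_0,L_1),\tag{5}$$
*and every value in this interval is the bias under some admissible law.*

No bound based on the same information can improve on (5), for any metric or any observed distribution. With the six BISG groups, each optimization in (4) has 32 terms.

Three cases show how the formula works.

1. With calibration and no totals, $U_j=E[\min(\pi_a,p_j)]$, $L_j=E[(\pi_a+p_j-1)_+]$, and $\nu^+(a)=U_1/(U_1+L_0)$. This is the bound of Kallus, Mao, and Zhou (2022).
2. If $m_a$ is also known, the same $U_j$ and $L_j$ give $\nu^+(a)=\min(U_1,m_a-L_0)/m_a$.
3. If all totals are known, then for any $u$,
$$\nu^+(a)=\frac1{m_a}\min_{S\subseteq W}\{G_{a1}(S)-m(S)\}.$$

For the FNR, the third formula says that when other groups must account for many of the cases in certain strata, fewer false negatives there can belong to group $a$.

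### 3.2 Comparison with the bound under Assumption 1

Suppose $m_a$ is known, and put $r=E[\pi_ah_1]/m_a-1$ and $\delta=E[\{\pi_a-I(A=a)\}H_1]$. Assumption 1 of Wastvedt et al. (2024) is $|\delta|\le|r|m_a$. Their Theorem 2 concludes that
$$|\mathrm{Bias}(a)|\le\{1+\nu_W(a)\}\,|r|.\tag{6}$$
They justify the assumption through a sufficient condition: the mean errors $\epsilon$ and $\epsilon'$ of $\pi_a$ in the two cells have the same sign.

**Corollary 1.** *Suppose $m_a$ is known. If Assumption 1 is also imposed, the exact set of possible biases is the intersection of (5) with*
$$[-r\nu_W(a)-|r|,\ -r\nu_W(a)+|r|].$$
*If the same-sign condition is imposed, it is the intersection of (5) with the closed interval between $-r\nu_W(a)$ and $r\{1-\nu_W(a)\}$.*

Even when (1) is vacuous, Corollary 1 implies (6). It replaces an interval of length $2\{1+\nu_W(a)\}|r|$ by one of length at most $2|r|$, or at most $|r|$ under the same-sign condition. An empty intersection shows that the added assumption is incompatible with the other information.

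When $r=0$, Assumption 1 is equivalent to $\mathrm{Bias}(a)=0$. This always happens for the selection and error rates under calibration. Theorem 1 gives the actual range of the bias in these cases.

### 3.3 Disparities between two groups

The difference $\nu^+(a)-\nu^-(b)$ bounds the disparity $\nu(a)-\nu(b)$, but the two extremes may not be attainable together. To account for this, let
$$m_*(S)=\max\{m^-(S),\ \mu-m^+(\mathcal A\setminus S)\},$$
and for $S$ containing neither $a$ nor $b$, let
$$G_{ab}(S)=E\big[\min\{p,\ \ u(S\cup\{a,b\}),\ \ u(S\cup\{a\})+p_0,\ \ u(S\cup\{b\})+p_1\}\big].$$
Define
$$R_a=\min_{S\not\ni a}\{G_{a1}(S)-m_*(S)\},\qquad R_b=\min_{S\not\ni b}\{G_{b0}(S)-m_*(S)\},\qquad R_{ab}=\min_{S\not\ni a,b}\{G_{ab}(S)-m_*(S)\}.$$

**Theorem 2.** *Suppose $m_a$ and $m_b$ are known, with arbitrary limits on the other totals. The maximum of $\nu(a)-\nu(b)$ over admissible laws is*
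$$\frac{R_a}{m_a}+\frac{R_b}{m_b}-1-\frac{(R_a+R_b-R_{ab})_+}{\max(m_a,m_b)}.\tag{7}$$
*The minimum follows by exchanging $a$ and $b$ and changing the sign. All intermediate values are attained.*

The first three terms of (7) equal $\nu^+(a)-\nu^-(b)$, so the last term is the gain from treating the groups jointly.

If $m_a$ and $m_b$ are not known exactly, the sharp bound is the maximum of (7) over their admissible values. This is a problem in two variables for every $K$. By Lemma 3 below, a given set of limits admits an admissible law if and only if $m_*(S)\le E[\min\{p,u(S)\}]$ for all $S$.

### 3.4 Assessing all groups at once

An auditor may want to know whether *some* groups are served unequally, even if no particular pair can be singled out. We answer this in the setting of Kallus, Mao, and Zhou (2022), with calibration and no totals. Define
$$\underline x_j(S)=E[(\pi(S)+p_j-1)_+],\qquad \bar x_j(S)=E[\min\{\pi(S),p_j\}],\qquad t_j=\max_{S\subseteq\mathcal A}\frac{\underline x_j(S)}{\underline x_j(S)+\bar x_{1-j}(S)},$$
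with $0/0=0$. Groups with $m_a=0$ are omitted from the sums, maxima, and minima below.

**Theorem 3.** *Assume calibration and no totals.*

1. *A single admissible law minimizes $\sum_a m_a\phi(\nu(a))$ simultaneously for all continuous convex $\phi$ on $[0,1]$.*
2. *Under that law, $\max_a\nu(a)=t_1$ and $\min_a\nu(a)=1-t_0$. Every admissible law has $\max_a\nu(a)\ge t_1$ and $\min_a\nu(a)\le1-t_0$. Hence*
$$\min_{\text{admissible laws}}\Big\{\max_a\nu(a)-\min_a\nu(a)\Big\}=t_1+t_0-1.\tag{8}$$
3. *If $m_a$ and $m_b$ are positive under every admissible law, with $a\neq b$, the maximum of $\nu(a)-\nu(b)$ is $\nu^+(a)-\nu^-(b)$.*

Thus there is a most equitable explanation of the data, and the data rule out parity exactly when (8) is positive. For $h_1\equiv1$, part 1 reduces to the existence of the lexicographically optimal base of Fujishige (1980); see also Dutta and Ray (1989). The difficulty here is that the denominators $m_a$ vary with the law. The result is also analogous to the least favorable pairs of Huber and Strassen (1973).

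It is natural to hope for an efficient sharp bound on every linear contrast of $(\nu(1),\dots,\nu(K))$. This is impossible unless P = NP.

**Theorem 4.** *Consider the FNR with calibration, no totals, finitely many values of $Z$, and rational input probabilities, with $K$ part of the input. Deciding whether some admissible law has $\sum_a\nu(a)\le t$, for a given rational $t$, is NP-hard.*

Adding a perfectly identified reference group gives the same conclusion for the average disparity from that group.

### 3.5 Accounting for sampling error

Theorem 1 involves the regressions $p_j$, which must be estimated. Following the idea of Ji, Lei, and Spector (2023), we use the estimates only to select a valid bound.

Let $\hat p_1,\hat p_0$ be fitted on separate data and treated as fixed. At each $Z$, find the smallest of $\hat p_1+\hat p_0$, $u(S\cup\{a\})$, and $u(S)+\hat p_j$. Let $\psi_{jS}$ be the corresponding member of the list $h_1$, $u(S\cup\{a\})$, $u(S)+H_j$. With bars denoting means over $n$ test observations and $\kappa=\{2\log(2^{K+2}/\alpha)/n\}^{1/2}$, set
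$$\hat U_j=\min_{S\subseteq W}\{\bar\psi_{jS}+\kappa-m^-(S)\},\qquad \hat L_{1-j}=\Big(\max_{S\subseteq W}\{\bar h_1-\bar\psi_{jS}-\kappa-m^+(W\setminus S)\}\Big)_+.$$

**Proposition 1.** *Suppose $m_a^->0$, and let $e=E|\hat p_1-p_1|+E|\hat p_0-p_0|$. With probability at least $1-\alpha$, the interval $[1-M(\hat U_0,\hat L_1),\ M(\hat U_1,\hat L_0)]$ contains $[\nu^-(a),\nu^+(a)]$ and extends beyond it by at most $(e+2\kappa)/m_a^-$ at each end.*

Coverage therefore holds for any fitted regression, and consistent regressions recover the sharp interval.

## 4. Numerical examples

We use three constructed FNR examples that can be checked by hand. Masses are given as counts.

### 4.1 Value of the other groups' totals

There are three groups $a,b,c$ and two strata of 1,000 patients. The first stratum has $\pi=(0.9,0.1,0)$, with 150 false negatives and 350 true positives. The second has $\pi=(0.3,0,0.7)$, with 300 false negatives and 200 true positives. The case totals are $(600,20,380)$.

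Here $\nu_W(a)=0.375$ and $r=0$, so (6) reports no bias. Under calibration, for $S=\emptyset,\{b\},\{c\},\{b,c\}$, we obtain $G_{a1}=450,550,650,750$ and $G_{a0}=550,650,850,950$.

**Table 1.** Sharp intervals for the FNR of group $a$.

| Totals used | Calibration | Bounded odds, $\Gamma=2$ |
|---|---|---|
| None | $[0.083,\ 0.643]$ | $[0,\ 0.728]$ |
| Group $a$ only | $[0.083,\ 0.583]$ | $[0.083,\ 0.720]$ |
| All groups | $[0.217,\ 0.450]$ | $[0.217,\ 0.450]$ |

With all totals, the bias can be anything in $[-0.075,0.158]$, so the zero in (6) comes entirely from Assumption 1. The sharp interval is less than half as long as the Kallus–Mao–Zhou interval in the top left entry. Most of the gain comes from the totals of groups $b$ and $c$.

### 4.2 Value of bounding a disparity directly

Take four groups, each with one unit of cases, and three calibrated strata:

- The first has one unit each of groups $a,b,d$. Its cases are one unit of false negatives and one of true positives.
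- The second has one unit each of $a,c$. Its cases are one unit of true positives.
- The third has one unit each of $b,c$. Its cases are one unit of false negatives.

Both $\nu(a)$ and $\nu(b)$ have sharp interval $[0,1]$. However, $R_a=R_b=R_{ab}=1$, with $R_{ab}$ attained at $S=\{d\}$, so (7) gives $\nu(a)\le\nu(b)$.

To see this directly, note that $a$ and $b$ share one unit of cases in the first stratum. If $a$ takes $t$ of it, then $b$ must take $t$ false negatives in the third stratum. Hence $\nu(a)\le t\le\nu(b)$.

### 4.3 Value of assessing all groups together

Suppose all patients are cases. One stratum has FNR $0.2$ and is split equally between two groups. Another has FNR $0.4$ and is split equally between two other groups. The sharp interval for every pairwise disparity contains zero, yet (8) shows that some pair differs by at least $0.2$.

## 5. Discussion

Theorem 1 gives the optimal bound on the bias of the weighted estimator for all information of the form in Definition 2, without Assumption 1. In practice, auditors can report this interval over a range of $\Gamma$ and should supply totals for as many groups as possible. The interval can be wide when the proxy is weak. Sharpness means that only further information or assumptions can narrow it.

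Several limitations remain. We have no closed form for the smallest gap (8) when totals or miscalibration are included. With calibration, known totals, and finitely many strata, the tables that produce a given vector of metrics form a three-way transportation polytope with one side of length three. Such polytopes can represent every rational polytope (De Loera and Onn, 2006), so we do not expect a comparably simple formula.

Definition 2 limits the error at each value of $Z$, and does not cover average accuracy measures such as the AUC. Proposition 1 treats the limits on the totals as given, and its use of Hoeffding's inequality will be conservative for rare groups. Finally, we have not evaluated the methods on clinical data.

## Supporting information

### Appendix A. Reduction to a base polytope

Let $f$ be a submodular function on subsets of a finite set $\Omega$, with $f(\emptyset)=0$. Write
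$$\mathcal B(f)=\{y:\ y(T)\le f(T)\ \forall T,\ \ y(\Omega)=f(\Omega)\},\qquad \mathcal P(f)=\{y\ge0:\ y(T)\le f(T)\ \forall T\}.$$
We use three standard facts (Edmonds, 1970; Frank and Tardos, 1988; Fujishige, 2005, Section 3).

**(F1)** $\mathcal B(f)$ is the convex hull of the greedy vectors. These are given by $y_{\omega_i}=f(\{\omega_1,\dots,\omega_i\})-f(\{\omega_1,\dots,\omega_{i-1}\})$, one for each ordering of $\Omega$. If $f$ is nondecreasing, $\mathcal B(f)$ is the set of coordinatewise maximal points of $\mathcal P(f)$.

**(F2)** Let $f$ be nondecreasing, $c\in[0,\infty]^\Omega$, and $t\ge0$. Then $\{y\in\mathcal P(f):y\le c,\ y(\Omega)\le t\}=\mathcal P(f')$ for the nondecreasing submodular function
$$f'(T)=\min\Big\{t,\ \min_{T'\subseteq T}[f(T\setminus T')+c(T')]\Big\}.$$

**(F3)** Let $\lambda\le\rho$, where $\rho$ may have infinite entries. The set $\mathcal B(f)\cap\{\lambda\le y\le\rho\}$ is nonempty if and only if
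$$\max\{\lambda(T),\ f(\Omega)-\rho(\Omega\setminus T)\}\le f(T)\quad\text{for all }T.$$
In that case it equals $\mathcal B(g)$ for the submodular function $g(T)=\min_{T'\subseteq\Omega}\{f(T')+\rho(T\setminus T')-\lambda(T'\setminus T)\}$.

Call a law *compatible* if it has the observed margin and satisfies (1). Mixtures of compatible laws are compatible, and mixtures of admissible laws are admissible. An *allocation* is a pair of measurable nonnegative $K$-vectors $X_1(Z),X_0(Z)$ with $X_j(\mathcal A)=p_j$ and $X_1+X_0\in\mathcal P(u)$ almost surely.

**Lemma 1.** *The tables $(x_{aj})$ of compatible laws are exactly the expectations of allocations.*

*Proof.* A compatible law gives the allocation $X_{aj}=E[I(A=a)H_j\mid Z]$.

Conversely, take an allocation and put $w=X_1+X_0$. Raise the coordinates of $w$ one at a time, each as far as possible within $\mathcal P(u)$. This measurable operation gives a maximal point $q\ge w$, so $q(\mathcal A)=1$ by (F1).

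Given $(Z,Y,\hat Y)$, draw $A$ with probabilities $X_j/p_j$ when $H_j=1$, and with probabilities $(q-w)/(1-p)$ when $h_1=0$. A denominator vanishes only on a null event. Then $P(A=a\mid Z)=q_a$, so (1) holds, and $E[I(A=a)H_j\mid Z]=X_{aj}$. ∎

The main step is to split a group into two parts. Let $D$ be $\emptyset$, $\{a\}$, or $\{a,b\}$, and set $j(a)=1$ and $j(b)=0$. Form $\Omega$ by adding to $\mathcal A$ a copy $i'$ of each $i\in D$. The copy will carry mass that group $i$ places in cell $j(i)$. For $y\in\mathbb R^\Omega$, the *merged* vector in $\mathbb R^{\mathcal A}$ is obtained by adding $y_{i'}$ to $y_i$ for each $i\in D$.

For $C\subseteq D$ and $S\subseteq\mathcal A\setminus C$, define
$$G_C(S)=E\Big[\min\Big\{p,\ \min_{C'\subseteq C}\Big[u\big(S\cup(C\setminus C')\big)+\sum_{i\in C'}p_{j(i)}\Big]\Big\}\Big].$$
Then $G_{\{a\}}=G_{a1}$ and $G_{\{b\}}=G_{b0}$. Also $G_{\{a,b\}}=G_{ab}$, because the term $u(S)+p_1+p_0$ is at least $p$. For $T\subseteq\Omega$, set
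$$\bar f(T)=G_C(S),\qquad\text{where } S=T\cap\mathcal A\ \text{ and }\ C=\{i\in D\setminus S:\ i'\in T\}.$$

**Lemma 2.** *The function $\bar f$ is nondecreasing and submodular, with $\bar f(\emptyset)=0$ and $\bar f(\Omega)=\mu$. Moreover:*

*(i) Each compatible law gives a point $y\in\mathcal B(\bar f)$ with merged vector $m$ and $y_{i'}=x_{i,j(i)}$ for $i\in D$.*

*(ii) For each $y\in\mathcal B(\bar f)$, some compatible law has $m$ equal to the merged vector of $y$ and $x_{i,j(i)}\ge y_{i'}$ for $i\in D$.*

*Proof.* Fix $Z$. The function sending $T\subseteq\Omega$ to $u$ of the set of groups represented in $T$ is nondecreasing and submodular. Apply (F2) to it with $t=p$, with $c_{i'}=p_{j(i)}$, and with $c=\infty$ on $\mathcal A$. The resulting function $f_Z$ is the integrand in the definition of $\bar f$, and $f_Z(\Omega)=p$. This proves the first sentence.

It also shows that $\mathcal B(f_Z)$ consists of the vectors $y\ge0$ such that $y_{i'}\le p_{j(i)}$ for $i\in D$ and the merged vector lies in $\mathcal P(u)$ and sums to $p$.

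For (i), take the allocation of the law. Put $X_{i,j(i)}$ at $i'$ and $X_{i,1-j(i)}$ at $i$ for $i\in D$, and put $X_{c1}+X_{c0}$ at every other group $c$. This vector lies in $\mathcal B(f_Z)$, so its expectation lies in $\mathcal B(\bar f)$.

For (ii), use (F1) to write $y$ as a convex combination of greedy vectors of $\bar f$. Each of these is the expectation of the greedy vector of $f_Z$ for the same ordering. Using the same weights gives a measurable $y(Z)\in\mathcal B(f_Z)$ with expectation $y$.

Assign the mass $y_{i'}(Z)$ to group $i$ in cell $j(i)$. Since the cells $j(i)$ are distinct, the unfilled masses of the two cells are nonnegative. They sum to $\sum_{c\in\mathcal A}y_c(Z)$. Divide each $y_c(Z)$ between the two cells in proportion to these unfilled masses. The result is an allocation, and Lemma 1 gives the required law. ∎

**Lemma 3.** *Suppose $m_i^-=m_i^+=m_i$ for $i\in D$, and let $\xi\in[0,\infty)^D$. There is an admissible law with $x_{i,j(i)}\ge\xi_i$ for all $i\in D$ if and only if*
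$$\xi(C)+m_*(S)\le G_C(S)\quad\text{for all }C\subseteq D\text{ and }S\subseteq\mathcal A\setminus C.\tag{9}$$

*Proof.* Consider the box that fixes $y_{i'}=\xi_i$ and $y_i=m_i-\xi_i$ for $i\in D$, and requires $m_c^-\le y_c\le m_c^+$ for the other groups. We apply the criterion in (F3) to this box and $\bar f$.

If $T$ contains $i$ but not $i'$, adding $i'$ leaves $\bar f(T)$ unchanged and cannot decrease the left side of the criterion. It therefore suffices to check sets $T$ that contain $i'$ whenever they contain $i$. These sets correspond exactly to the pairs $(S,C)$ in (9). For them,
$$\lambda(T)=\xi(C)+m^-(S),\qquad \rho(\Omega\setminus T)=m^+(\mathcal A\setminus S)-\xi(C).$$
So the box meets $\mathcal B(\bar f)$ if and only if (9) holds.

Sufficiency now follows from Lemma 2(ii). For necessity, Lemma 2(i) gives (9) with $x_{i,j(i)}$ in place of $\xi_i$, and decreasing these values preserves (9). ∎

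### Appendix B. Proofs of Theorem 1, Corollary 1, and Theorem 2

**Proof of Theorem 1.** Take $D=\{a\}$.

*Step 1: a fixed total.* Let $s$ be the value of $m_a$ under some admissible law, and replace both limits for group $a$ by $s$. For $S\subseteq W$, we then have
$$m_*(S)=\max\{m^-(S),\ \mu-s-m^+(W\setminus S)\}.$$
The conditions in (9) with $C=\emptyset$ hold because an admissible law exists. By Lemma 3, the largest admissible $x_{a1}$ with $m_a=s$ is
$$\min_{S\subseteq W}\{G_{a1}(S)-m_*(S)\}=\min(U_1,\ s-L_0).\tag{10}$$

*Step 2: the median is an admissible total.* Intersect $\mathcal B(\bar f)$ with the box that has limits $m_c^\pm$ for $c\in W$ and limits $0,\infty$ for $a$ and $a'$. The intersection is nonempty by Lemma 2(i), so it equals $\mathcal B(g)$ as in (F3).

In computing $g(\{a'\})$ and $g(\Omega\setminus\{a\})$, the set $T'$ must contain $a'$, since $\rho_{a'}=\infty$. It may be taken to omit $a$, since $\bar f$ is nondecreasing and $\lambda_a=0$. Therefore
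$$g(\{a'\})=U_1,\qquad g(\Omega\setminus\{a\})=\min_{S\subseteq W}\{G_{a1}(S)+m^+(W\setminus S)\}=\mu-L_0.$$
A greedy vector of $g$ with $a'$ first and $a$ last has $y_{a'}=U_1$ and $y_a=L_0$. In particular, both numbers are nonnegative.

By Lemma 2(ii), some compatible law has $m_a=U_1+L_0$ and satisfies (2) for every group in $W$. The number $s^*=\operatorname{median}(m_a^-,U_1+L_0,m_a^+)$ lies between $U_1+L_0$ and the value of $m_a$ under any admissible law. A mixture of the two laws is therefore admissible with $m_a=s^*$. In particular, $s^*>0$.

*Step 3: optimizing the total.* For $s>0$, the function $\min(U_1,s-L_0)/s$ is nondecreasing up to $U_1+L_0$ and nonincreasing afterwards. Its maximum over the positive $s$ in $[m_a^-,m_a^+]$ is thus at $s^*$. By Steps 1 and 2, the maximum of $\nu(a)$ is $M(U_1,L_0)$.

Exchanging the two cells replaces $\nu(a)$ by $1-\nu(a)$ and gives the minimum. Along mixtures of the two extremal laws, $\nu(a)$ is continuous, so all intermediate values occur. Since $\nu_W(a)$ is the same under every admissible law, (5) follows. ∎

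**Proof of Corollary 1.** We have $x_{a1}=E[\pi_aH_1]-\delta=\nu_W(a)(1+r)m_a-\delta$. Hence
$$\mathrm{Bias}(a)=\delta/m_a-r\nu_W(a).$$
Assumption 1 says that $|\delta/m_a|\le|r|$. The errors $\epsilon$ and $\epsilon'$ have the signs of $\delta$ and $rm_a-\delta$. They therefore have the same sign, allowing zero, exactly when $\delta/m_a$ lies between $0$ and $r$. Each condition is equivalent to the bias lying in the stated interval, and Theorem 1 gives the result. ∎

**Proof of Theorem 2.** Write $\nu(a)-\nu(b)=x_{a1}/m_a+x_{b0}/m_b-1$, which is increasing in $x_{a1}$ and $x_{b0}$. By Lemma 3 with $D=\{a,b\}$, its maximum is that of $\xi_a/m_a+\xi_b/m_b-1$ subject to
$$0\le\xi_a\le R_a,\qquad 0\le\xi_b\le R_b,\qquad \xi_a+\xi_b\le R_{ab}.$$
By Lemma 3 with $D=\{a\}$, some admissible law has $x_{a1}=R_a$. So $(R_a,0)$ satisfies these constraints, and $R_{ab}\ge R_a$. By symmetry, $R_{ab}\ge R_b$.

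The optimum is therefore reached by starting at $(R_a,R_b)$ and removing the excess $(R_a+R_b-R_{ab})_+$ from the coordinate with the larger total. That coordinate stays nonnegative, and the resulting value is (7). Intermediate values are attained by mixing. ∎

### Appendix C. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Write $x_j(S)=\sum_{a\in S}x_{aj}$. The Fréchet inequalities, applied given $Z$, show that every admissible table satisfies $\underline x_j(S)\le x_j(S)\le\bar x_j(S)$.

*Step 1: ordered allocations.* Fix an ordering of the groups. Represent them as consecutive subintervals of $[0,1]$ of lengths $\pi_a$. Represent cell 1 as $[0,p_1]$ and cell 0 as $[1-p_0,1]$. The lengths of the overlaps form an allocation.

In its table, every final segment $S$ of the ordering has $x_1(S)=\underline x_1(S)$ and $x_0(S)=\bar x_0(S)$. Every initial segment has $x_1(S)=\bar x_1(S)$ and $x_0(S)=\underline x_0(S)$. Placing $a$ first and $b$ last proves part 3.

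*Step 2: a saddle point.* The allocations form a bounded closed convex subset of $L^2$, which is weakly compact. By Lemma 1, the set $\mathcal X$ of admissible tables is compact and convex. For $x\in\mathcal X$ and $\theta\in[0,1]^K$, let
$$\Phi(x,\theta)=\sum_a(2\theta_ax_{a1}-\theta_a^2m_a).$$
This function is continuous, linear in $x$, and concave in $\theta$, so it has a saddle point $(x^*,\theta^*)$. Since $\theta^*$ maximizes $\Phi(x^*,\cdot)$, we have $\theta_a^*=x_{a1}^*/m_a^*$ whenever $m_a^*>0$.

For $\tau\in[0,1]$, put $S_\tau=\{a:\theta^*_a>\tau\}$ and $\Psi_\tau(S)=(1-\tau)\underline x_1(S)-\tau\bar x_0(S)$. Then
$$\Phi(x,\theta^*)=2\int_0^1\{(1-\tau)x_1(S_\tau)-\tau x_0(S_\tau)\}\,d\tau.$$
For every $x\in\mathcal X$, the integrand is at least $\Psi_\tau(S_\tau)$. Equality holds for all $\tau$ at the table from Step 1 with the groups ordered by increasing $\theta^*_a$. Since $x^*$ minimizes $\Phi(\cdot,\theta^*)$, equality holds at $x^*$ for almost every $\tau$.

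*Step 3: comparison with other tables.* Let
$$\Lambda_x(\tau)=\sum_a(x_{a1}-\tau m_a)_+=\sum_am_a(\nu(a)-\tau)_+.$$
For every $x\in\mathcal X$ and every $S$,
$$\Lambda_x(\tau)\ge(1-\tau)x_1(S)-\tau x_0(S)\ge\Psi_\tau(S).$$
At $x=x^*$ and $S=S_\tau$, the first inequality is an equality because $\theta_a^*=x_{a1}^*/m_a^*$ for groups with $m_a^*>0$. The second is an equality for almost every $\tau$ by Step 2. By continuity in $\tau$,
$$\Lambda_{x^*}(\tau)=\max_S\Psi_\tau(S)\le\Lambda_x(\tau)\qquad\text{for all }\tau\in[0,1]\text{ and }x\in\mathcal X.\tag{11}$$

The sums $\sum_am_a=\mu$ and $\sum_am_a\nu(a)=E[H_1]$ do not depend on $x$. Every continuous convex function on $[0,1]$ is a uniform limit of affine functions plus nonnegative combinations of the functions $(\cdot-\tau)_+$. Hence (11) proves part 1.

For part 2, $\Lambda_x(\tau)=0$ if and only if $\tau\ge\max_a\nu(a)$, and $\max_S\Psi_\tau(S)=0$ if and only if $\tau\ge t_1$. By (11), the least possible value of $\max_a\nu(a)$ is $t_1$, and $x^*$ attains it.

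Exchanging the cells shows that the greatest possible value of $\min_a\nu(a)$ is $1-t_0$. Part 1 with $\phi(t)=(1-t_0-t)_+$ shows that $x^*$ attains this value too. ∎

**Proof of Theorem 4.** We reduce from Exact Cover by 3-Sets, which is NP-complete (Garey and Johnson, 1979). The input is $K$ triples from a set of $3n$ elements. We may assume that each element $v$ lies in $d_v\ge1$ triples. Create one group per triple, and measure probability in units of $1/(4K)$.

For each element $v$, create a stratum of mass $d_v$, with $\pi_a=1/d_v$ for each triple $a$ containing $v$. One unit of this stratum consists of false negatives, and the rest has $Y=0$. For each group $a$, create a further stratum of mass one, with $\pi_a=1$, consisting of true positives. The total mass is $3K+K$ units, as required.

By Lemma 1, admissible tables arise exactly by dividing each element's unit of false negatives among the triples containing it. If group $a$ receives $y_a$ units, then $0\le y_a\le3$ and $\sum_ay_a=3n$. Moreover,
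$$\nu(a)=\frac{y_a}{1+y_a}\ge\frac{y_a}4,$$
with equality if and only if $y_a\in\{0,3\}$.

So $\sum_a\nu(a)\le3n/4$ holds exactly when every group receives either nothing or the whole unit of each of its three elements. Such a division exists if and only if there is an exact cover. ∎

### Appendix D. Proof of Proposition 1

Given $Z$, the three candidates for $\psi_{jS}$ have conditional means equal to the three terms in (3). The estimation errors of these terms are $(\hat p_1-p_1)+(\hat p_0-p_0)$, $0$, and $\hat p_j-p_j$. Any two of these errors differ by at most $|\hat p_1-p_1|+|\hat p_0-p_0|$. Therefore
$$G_{aj}(S)\le E[\psi_{jS}]\le G_{aj}(S)+e.$$

There are $2^{K+1}$ variables of the form $\psi_{jS}\in[0,2]$ or $h_1-\psi_{jS}\in[-1,1]$. By Hoeffding's inequality and a union bound, all their sample means are within $\kappa$ of their expectations with probability at least $1-2^{K+2}\exp(-n\kappa^2/2)=1-\alpha$. On this event, using $L_j\ge0$,
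$$U_j\le\hat U_j\le U_j+e+2\kappa,\qquad L_j-e-2\kappa\le\hat L_j\le L_j.$$

For $U,L\ge0$, Step 3 of the proof of Theorem 1 gives
$$M(U,L)=\max_{m_a^-\le s\le m_a^+}\frac{\min(U,s-L)}{s}.$$
This is nondecreasing in $U$ and nonincreasing in $L$. It changes by at most $\Delta/m_a^-$ when each argument changes by at most $\Delta$. Both claims follow. ∎
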